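\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ol}{\overline}

\begin{document}
\title{On decomposability of $t$-fold MDS codes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-fold MDS code is a set that occupies exactly half of every axis-parallel
line of $\{0,1,\ldots,2t-1\}^n$. Krotov proved that the characteristic function
of such a code is, in an essentially unique way, a modulo $2$ sum of the
characteristic functions of connected $t$-fold MDS codes in disjoint groups of
variables. We give a short proof for all $t$: a connected retract of maximum
length always splits off as a summand.

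For $t=2$, we also derive the resulting decompositions of distance $2$ MDS codes
and of $n$-quasigroups of order $4$ directly, without counting.

Keywords: MDS codes, frequency hypercubes, connectivity, retracts,
decomposability, $n$-quasigroups

MSC: 05B15, 20N15, 94B25
\end{abstract}

\section{Introduction}

Let a set $S\subset\{0,1,\ldots,2t-1\}^n$ contain exactly $t$ words of every
line, and join two words of $S$ when they differ in one coordinate. If the
characteristic function of $S$ is a modulo $2$ sum of two functions in disjoint
nonempty groups of variables, then this graph is easily seen to be disconnected.
Krotov \cite[Theorem~4.1, Corollary~4.2, Remark~4.3]{Kro} proved the converse and
described all the components. The aim of this paper is to give a simpler proof of
his theorem.

The case $t=2$ is of particular interest because it covers the union of two
disjoint quaternary distance $2$ MDS codes. It yields a decomposability test for
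these codes \cite{Kro} and is used in the asymptotic enumeration of
$n$-quasigroups of order $4$ \cite{PotKro}. Krotov and Bespalov \cite{KroBes}
extended the theorem to Doob graphs. Both of the latter papers quote the theorem
from \cite{Kro}, and we know of no proof other than the original one.

That proof studies $n$ operations, each of which replaces a component by its
complement along the lines of one direction. Eleven properties of these
operations are established, some by inspecting two-dimensional configurations.
The operations define an equivalence on the coordinates; the characteristic
function is then shown to split along the equivalence classes, and the summands
are shown to be connected. Four lemmas on separable functions provide the
splitting criterion and the uniqueness.

We need none of these tools. Our proof rests on one observation: if a
disconnected code has a connected layer, then every parallel layer equals this
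layer or its complement. Applied to a connected retract of maximum length, it
produces a summand that is connected from the outset.

Two ingredients have precedents. An irreducible retract of maximum arity is used
in \cite{KroRed} to prove reducibility of $n$-quasigroups. Comparison of parallel
sections, which are equal, complementary, or else linked, is used in
\cite[Section~5]{KroBes} to treat a single Shrikhande coordinate. Our deduction
of parts (b) and (c) of Theorem~\ref{th:main} from the decomposition, and the
choice of the quasigroups $g_j$ in Theorem~\ref{th:mds}, follow \cite{Kro}.

Section~\ref{s:def} fixes the terminology. Section~\ref{s:pre} contains three
short propositions, and Section~\ref{s:main} the main theorem; no outside result
is used in them. Sections~\ref{s:mds} and~\ref{s:qg} treat the applications to
MDS codes and $n$-quasigroups.

\section{Basic notations and definitions}\label{s:def}

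Fix $t\ge1$ and put $\Sigma\triangleq\{0,1,\ldots,2t-1\}$. For
$S\subseteq\Sigma^n$, we write $\ol S$ for $\Sigma^n\setminus S$ and $\chi_S$ for
the characteristic function; $\oplus$ is addition modulo $2$.

Two words are \emph{adjacent} if they differ in exactly one coordinate. This
relation defines the \emph{adjacency graph} $G(S)$ on $S$. When we speak of the
connectivity or the components of $S$, we mean those of $G(S)$. A \emph{line}
consists of the $2t$ words with prescribed values in all coordinates but one.
A \emph{$t$-fold MDS code} of \emph{length} $n\ge1$ is a subset of $\Sigma^n$
that meets every line in exactly $t$ words. A code of length $1$ is a clique, so
it is connected.

Fixing the values of some variables of $\chi_S$ (possibly none, but not all), we
get the characteristic function of a \emph{retract} of $S$. If only the $i$th
variable is fixed, the retract is a \emph{layer} in direction $i$. Retracts and
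complements of $t$-fold MDS codes are again $t$-fold MDS codes.

The results of \cite{Kro} are stated in terms of prime codes. A \emph{$t$-code}
(for $t=2$, a \emph{double-code}) meets every line in $0$ or $t$ words. It is
\emph{prime} if it is nonempty, lies in a $t$-fold MDS code, and has no partition
into two or more nonempty $t$-codes. A $t$-fold MDS code $S$ meets each line in a
clique of size $t$, and these cliques cover the edges of $G(S)$. Hence the
$t$-codes in $S$ are exactly the unions of components. So the prime $t$-codes in
$S$ are its components, and $S$ is prime if and only if it is connected.

\section{Preliminary statements}\label{s:pre}

Let $T\subset\Sigma^m\times\Sigma$ be a $t$-fold MDS code, $m\ge1$. The
\emph{column} of a word $u\in\Sigma^m$ is the $t$-set
\[
T(u)\triangleq\{a\in\Sigma\mid(u,a)\in T\}.
\]
Let $H(T)$ be the graph on $\Sigma^m$ whose edges are the pairs of adjacent words
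with non-complementary columns.

\begin{proposition}\label{p:col}
{\rm(a)} $T$ is connected if and only if $H(T)$ is connected.\\
{\rm(b)} The complement of a connected $t$-fold MDS code is connected.
\end{proposition}

\begin{proof}
(a) The cliques $\{u\}\times T(u)$ partition $T$. The cliques over two different
words are joined by an edge exactly when the words are adjacent and their columns
intersect. Two $t$-subsets of $\Sigma$ intersect exactly when they are not
complementary. So contracting the cliques turns $G(T)$ into $H(T)$.

(b) This is trivial for length $1$. Otherwise it follows from (a), because
$H(\ol T)=H(T)$.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{p:layer}
If a disconnected $t$-fold MDS code $T$ has a connected layer $A$, then every
layer of $T$ in the same direction is $A$ or $\ol A$.
\end{proposition}

\begin{proof}
We may assume that $A=\{u\mid 0\in T(u)\}$. Two columns that both contain $0$, or
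both miss $0$, are not complementary. Hence $H(T)$ contains $G(A)$ and
$G(\ol A)$. By Proposition~\ref{p:col}, these two graphs are connected, while
$H(T)$ is not. So $H(T)$ has no edge between $A$ and $\ol A$; that is, adjacent
words on different sides of the partition $\{A,\ol A\}$ have complementary
columns.

Adjacent words on the same side then have equal columns, because the line through
them contains a word of the other side. As both sides are connected, the column is
one and the same set $B$ throughout $A$, and it is $\ol B$ throughout $\ol A$.
Thus $T=(A\times B)\cup(\ol A\times\ol B)$.
\end{proof}

We will consider representations of the form
\begin{equation}\label{e:sum}
\chi_S(x_1,\ldots,x_n)=
\chi_{S_1}(\tilde x_1)\oplus\cdots\oplus\chi_{S_k}(\tilde x_k)\oplus\sigma_0,
\end{equation}
where the groups $\tilde x_1,\ldots,\tilde x_k$, of sizes $n_1,\ldots,n_k\ge1$,
partition the variables, each $S_j\subset\Sigma^{n_j}$ is a $t$-fold MDS code,
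and $\sigma_0\in\{0,1\}$. Within a group the variables keep their natural order;
the order of the summands is disregarded. The \emph{cells} of (\ref{e:sum}) are
the $2^k$ sets obtained by prescribing the values of all
$\chi_{S_j}(\tilde x_j)$. Up to the order of coordinates, they are the products
$P_1\times\cdots\times P_k$ with $P_j\in\{S_j,\ol{S_j}\}$. Each cell has
$(2t)^n/2^k$ words. Half of the cells partition $S$, and the others
partition~$\ol S$.

\begin{proposition}\label{p:cell}
If {\rm(\ref{e:sum})} holds, then no edge of $G(S)$ or $G(\ol S)$ joins different
cells. In particular, $S$ is disconnected if $k\ge2$.
\end{proposition}

\begin{proof}
Along such an edge, at most one summand can change, while the sum does not change.
So no summand changes.
\end{proof}

\section{Decomposition of $t$-fold MDS codes}\label{s:main}

\begin{theorem}[Krotov \cite{Kro}]\label{th:main}
Let $S\subset\Sigma^n$ be a $t$-fold MDS code.\\
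{\rm(a)} There is a unique representation {\rm(\ref{e:sum})} in which every $S_j$
is connected (that is, prime) and contains the all-zero word.\\
{\rm(b)} For this representation, each of $S$ and $\ol S$ has exactly $2^{k-1}$
components (prime $t$-codes), all of the same cardinality.\\
{\rm(c)} If $k\ge2$ and $G(S)$ is bipartite, then so are all the graphs $G(S_j)$
and $G(\ol{S_j})$.
\end{theorem}

\begin{proof}
(a) \emph{Existence.} Replacing $S_j$ by $\ol{S_j}$ only changes $\sigma_0$ and,
by Proposition~\ref{p:col}(b), preserves connectivity. So we may ignore the
condition on the all-zero word. We use induction on $n$.

Choose a connected retract $A$ of $S$ of maximum length $m$; this is possible
because the retracts of length $1$ are connected. If $m=n$, take $k=1$. Otherwise
write the words of $\Sigma^n$ as $(u,v)$, where $u\in\Sigma^m$ lists the variables
of $A$, and put
\[
A_v\triangleq\{u\mid(u,v)\in S\},\qquad v\in\Sigma^{n-m}.
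\]
Suppose that $A_v\in\{A,\ol A\}$ and $v'$ is adjacent to $v$. Then $A_v$ and
$A_{v'}$ are layers, in the same direction, of a retract of length $m+1$. This
retract is disconnected by the choice of $m$, and $A_v$ is connected. By
Proposition~\ref{p:layer}, we have $A_{v'}\in\{A,\ol A\}$.

Since $A_v=A$ for some $v$ and $\Sigma^{n-m}$ is connected, every $A_v$ is $A$ or
$\ol A$. In other words,
\[
\chi_S(u,v)=\chi_A(u)\oplus\chi_{S'}(v),
\qquad\mbox{where } S'\triangleq\{v\mid A_v=\ol A\}.
\]
Fixing $u\notin A$ shows that $S'$ is a retract of $S$, hence a $t$-fold MDS code.
It remains to apply the induction hypothesis to $S'$.

\emph{Uniqueness.} Take two representations and a group $\tilde x_j$ of the first.
Set all variables outside $\tilde x_j$ to $0$. The resulting retract $R$ is $S_j$
or $\ol{S_j}$, so it is connected. The second representation expresses $\chi_R$ in
the form (\ref{e:sum}), with one summand for each of its groups that meets
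$\tilde x_j$. By Proposition~\ref{p:cell}, there is only one such group. By
symmetry, the two partitions of the variables coincide. Now, in both
representations, $S_j$ is whichever of $R$ and $\ol R$ contains the all-zero word.
This also determines $\sigma_0$.

(b) Every cell is a product of connected sets, so it is connected. By
Proposition~\ref{p:cell}, the cells are the components of $S$ and $\ol S$.

(c) Each summand $\chi_{S_i}$, $i\ne j$, takes both values. So both $S_j$ and
$\ol{S_j}$ are retracts of $S$, and their graphs embed in $G(S)$.
\end{proof}

Absorbing $\sigma_0$ into one summand, we get the following.

\begin{corollary}\label{c:main}
A $t$-fold MDS code is disconnected if and only if its characteristic function is
a modulo $2$ sum of the characteristic functions of shorter $t$-fold MDS codes in
disjoint groups of variables. If the code has $N$ components, then it is
represented in this way by $1+\log_2N$ connected codes.
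\end{corollary}

\begin{remark}
The proof never compares the alphabets of different coordinates. It therefore
applies to the subsets of $\Sigma_1\times\cdots\times\Sigma_n$, with arbitrary
even $|\Sigma_i|$, that contain half of every line. For the sizes $4$ and $16$,
this case was reduced to that of equal alphabets in \cite[Section~5]{KroBes}.
\end{remark}

\section{Decomposition of $(n,2)_4$ MDS codes}\label{s:mds}

From now on $t=2$, and $2$-fold MDS codes are called \emph{double-MDS-codes}. For
such a code $S$, the symbols $k$, $n_j$, $\tilde x_j$, $S_j$, $\sigma_0$ refer to
Theorem~\ref{th:main}(a). We call $S$ \emph{linear} if $\chi_S$ is a sum of
functions of one variable, that is, if $k=n$.

An \emph{$(n,2)_4$ MDS code}, or just an \emph{MDS code}, is a subset of
$\Sigma^n$ that meets every line in one word. An \emph{$n$-quasigroup} is a map
$g:\Sigma^n\to\Sigma$ that is bijective on every line; equivalently, its four
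\emph{level sets} $g^{-1}(a)$ are MDS codes. In an MDS code of length at least
$2$, each coordinate is a quasigroup function of the others. An MDS code is
\emph{semilinear} if it lies in a linear double-MDS-code. It is
\emph{decomposable} if it is defined by an equation $g'(x')=g''(x'')$, where $g'$
and $g''$ are quasigroups and $x'$, $x''$ partition the variables into groups of
size at least $2$.

\begin{proposition}\label{p:bip}
The MDS codes in a double-MDS-code $S$ are exactly the parts of the bipartitions
of $G(S)$. In particular, a connected double-MDS-code includes either no MDS code
or exactly two.
\end{proposition}

\begin{proof}
The edges of $G(S)$ are precisely the intersections of $S$ with lines, and a
connected graph has at most one bipartition.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.1]{Kro}}]\label{th:mds}
Every MDS code $C$ in a double-MDS-code $S$ has the form
\begin{equation}\label{e:mds}
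C=\{x\in\Sigma^n\mid(g_1(\tilde x_1),\ldots,g_k(\tilde x_k))\in B_C\},
\end{equation}
where $g_j$ is an $n_j$-quasigroup and $B_C\subset\Sigma^k$ is a semilinear MDS
code. If $k\ge2$, the same $g_1,\ldots,g_k$ serve for all $C\subset S$.
\end{theorem}

\begin{proof}
If $k=1$, describe $C$ by an equation $x_n=f(x_1,\ldots,x_{n-1})$, and take
$g_1(x)\triangleq x_n-f(x_1,\ldots,x_{n-1})\bmod4$ and $B_C\triangleq\{0\}$.

Let $k\ge2$. By Proposition~\ref{p:bip} and Theorem~\ref{th:main}(c), each of the
connected codes $S_j$ and $\ol{S_j}$ includes exactly two MDS codes, which
partition it. Let $g_j$ take the values $0$, $1$ on those in $S_j$ and the values
$2$, $3$ on those in $\ol{S_j}$.

Fix the variables outside $\tilde x_j$ arbitrarily. Then $C$ becomes an MDS code
in $S_j$ or in $\ol{S_j}$, hence a level set of $g_j$. So membership in $C$ is
unaffected when $\tilde x_j$ is replaced by a word with the same value of $g_j$.
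Making such replacements one group at a time, we see that (\ref{e:mds}) holds for
some $B_C\subset\Sigma^k$. Every fixing gives exactly one level set, so $B_C$ is
an MDS code. By (\ref{e:sum}), it lies in the linear double-MDS-code with the
characteristic function
$\chi_{\{0,1\}}(y_1)\oplus\cdots\oplus\chi_{\{0,1\}}(y_k)\oplus\sigma_0$.
\end{proof}

\begin{remark}
In \cite{Kro}, the last assertion is stated for $k=1$ as well. In that case it
asks for a quasigroup that has both $C$ and $S\setminus C$ as level sets. One
exists by a later theorem of Potapov \cite{Pot}: any two disjoint MDS codes in
$\{0,1,2,3\}^n$ can be completed to a partition into four MDS codes. We neither
reprove nor use this fact.
\end{remark}

The decomposability test of \cite{Kro} now follows.

\begin{corollary}
Let $C,C'\subset\Sigma^n$ be disjoint MDS codes whose union has $N$ components.\\
{\rm(a)} If $2<N<2^{n-1}$, then both codes are decomposable.\\
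{\rm(b)} If $N=2$, then both codes are decomposable, or $C'$ is the image of $C$
under a symbol permutation of type $(a\,b)(c\,d)$ in one coordinate.\\
{\rm(c)} If $N=2^{n-1}$, then both codes are semilinear.
\end{corollary}

\begin{proof}
Put $S\triangleq C\cup C'$. Then $N=2^{k-1}$, which gives (c). If
$2\le n_j\le n-2$ for some $j$, express the $j$th coordinate of $B_C$ through the
others; then (\ref{e:mds}) shows that $C$ is decomposable, and the same holds for
$C'$. Such $j$ exists when $2<k<n$, which gives (a). If $k=2$ and there is no such
$j$, then some group is a single variable $x_i$, with the code $\{a,b\}$, say. On
every line in direction $i$, the word of $C$ and the word of $C'$ then have the
$i$th symbols $\{a,b\}$ or $\{c,d\}=\Sigma\setminus\{a,b\}$. This proves (b).
\end{proof}

\section{Decomposition of $n$-quasigroups of order $4$}\label{s:qg}

The same argument works for $n$-quasigroups.

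\begin{theorem}[{\cite[Theorem~6.1]{Kro}}]
Let $g$ be an $n$-quasigroup, and let $S=g^{-1}(\{a,b\})$ for distinct
$a,b\in\Sigma$. Then
\[
g(x)=g_0(g_1(\tilde x_1),\ldots,g_k(\tilde x_k))
\]
for a $k$-quasigroup $g_0$ and $n_j$-quasigroups $g_j$. In particular, if $1<k<n$,
then $g$ is a superposition of quasigroups of smaller arity.
\end{theorem}

\begin{proof}
Fixing the variables outside $\tilde x_j$ turns $g$ into an $n_j$-quasigroup with
two level sets in $S_j$ and two in $\ol{S_j}$. By Proposition~\ref{p:bip}, this
collection of four sets does not depend on the fixed values. Let $g_j$ be one of
the quasigroups so obtained; each of the others is $g_j$ followed by a permutation
of $\Sigma$. Hence $g(x)$ depends only on
$g_1(\tilde x_1),\ldots,g_k(\tilde x_k)$, and it is bijective in each of these
values when the rest are fixed.
\end{proof}

\end{document}
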